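\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\title{On the Consistent Boundary Conditions\\ of Higher Derivative Gravity in $AdS_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asymptotically $AdS_3$ boundary conditions at the fully nonlinear level, in generalized massive gravity and in every other covariant metric theory in three dimensions. The surface charges are shown to be finite, without counterterms, for all solutions that approach $AdS_3$ at an integrable rate, however slow. For any conformally invariant boundary condition in this class we prove that integrability of the charges, their conservation, and the vanishing of the symplectic flux are equivalent. When they hold, the charges generate two Virasoro algebras whose central charges do not depend on the boundary condition. It follows that logarithmic boundary conditions of every order are consistent in every such theory, and one formula gives their charges. At the tricritical point of generalized massive gravity the log-square condition of Liu and Sun is proved to be maximal: up to a gauge transformation, every solution with a power-law fall-off obeys it. We also find consistent boundary conditions for new massive gravity in which the deviation from $AdS_3$ decays with an arbitrarily small power.
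\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence \cite{Malda}, a theory of gravity is specified by an action together with boundary conditions. For Einstein gravity in three dimensions, the conditions of Brown and Henneaux \cite{BH} give finite charges that form two Virasoro algebras. Higher derivative terms change the central charges in a known way \cite{central}. They also introduce massive gravitons, which can decay too slowly to satisfy the Brown-Henneaux conditions. One then has to decide how far these conditions can be relaxed.

This question became prominent for topologically massive gravity (TMG) \cite{DJT} at its chiral point \cite{LSS}, where a logarithmic mode appears and a log boundary condition is consistent \cite{GJ,HMT1,MSS}. Henneaux, Mart\'{\i}nez and Troncoso gave a nonlinear analysis of TMG at all couplings \cite{HMT1,HMT2}. For new massive gravity (NMG) \cite{BHT}, relaxed conditions at two special couplings were studied in \cite{LSnmg,OTT,stress}. Cunliff \cite{Cunliff} considered other couplings, where the relative deviation of the metric is $r^{-\Delta}$. He renormalized the stress tensor for $1<\Delta<2$ and left aside the range $0<\Delta<1$, in which nonlinear terms enter.

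Generalized massive gravity (GMG) \cite{BHT} contains both TMG and NMG. Liu and Sun \cite{LS} showed, with charges linearized around $AdS_3$, that it admits a log boundary condition on its chiral line and a log-square boundary condition at one tricritical point. Exact waves with these fall-offs were found in \cite{AGH}, and higher powers of the logarithm occur in other theories \cite{GST,AR}. Linearized log-square charges of a six derivative model were computed in \cite{PET}, where it was suggested that in general only the highest logarithm carries charge. To our knowledge, relaxed conditions have so far been treated one theory and one expansion at a time.

In this note we treat all metric theories and all integrable fall-offs together, without linearizing and without assuming an asymptotic expansion. We prove that the surface charges are always finite. We then prove that a conformally invariant boundary condition has integrable charges if and only if it has conserved charges, and if and only if no symplectic flux crosses the boundary. In that case the central charges are
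\[
c_L=\frac{3\ell}{2G}P(1),\qquad c_R=\frac{3\ell}{2G}P(-1),
\]
where $P$ is a polynomial read off from the linearized field equation. The criterion is met by logarithmic conditions of any order, and if $P$ has a zero of order $k$ at $1$ then the left moving charge is carried by the $k$-th power of the logarithm alone. This makes the results of \cite{LS} exact and confirms the suggestion of \cite{PET}. When no mode decays like $r^{-\Delta}$ with $0<\mathrm{Re}\,\Delta\le2$, apart from the massless gravitons and their logarithmic partners, we show that the logarithmic conditions cannot be enlarged by any power-law fall-off. Finally, we construct consistent conditions for NMG in the range $0<\Delta<1$, for all $\Delta$ outside a discrete set.

We use the covariant phase space method \cite{IW,Tachikawa}, in which the relation between flux and integrability is familiar \cite{WZ}. We also use the $SL(2,\mathbb R)$ Noether charge of the radial Lagrangian. This is Cl\'ement's super angular momentum, which gives the mass and spin of solutions with two Killing vectors \cite{Clement}. Our main observation is that this quantity converges at infinity for solutions with no symmetry at all, and so does a suitable symplectic potential. The estimate behind this is a count of scaling weights, in the spirit of the dilatation expansion of \cite{PS}.

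Sec.~2 introduces the theories, their linearized equations and the fall-off. In Sec.~3 we compute the charges, prove the criterion and apply it. Sec.~4 contains the conclusions.

\section{The Higher Derivative Gravity Theories}

This section fixes the class of actions and extracts two polynomials from the linearized equation of motion. It ends with the estimate on which the nonlinear analysis rests.

\subsection{The Action}

We consider
\begin{equation}\label{action}
I=\frac1{16\pi G}\int d^3x\,L,\qquad L=\sqrt{-g}\Big(\mathcal L+\frac1\mu\mathcal L_{CS}\Big).
\end{equation}
Here $\mathcal L$ is any scalar built from the metric, the volume form, the curvature and finitely many of its covariant derivatives. It need only be smooth near the $AdS_3$ values of its arguments. The term $\mathcal L_{CS}$ is the Chern-Simons term of the Christoffel connection, and $1/\mu=0$ is allowed. We write
\begin{equation}\label{var}
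\delta L=E^{\mu\nu}\delta g_{\mu\nu}+\p_\mu\theta^\mu(\delta),\qquad E^{\mu\nu}=-\sqrt{-g}\,\cE^{\mu\nu}.
\end{equation}
The tensor $\cE_{\mu\nu}$ is divergence free. The Chern-Simons term is normalized to contribute $C_{\mu\nu}/\mu$ to it, where $C_{\mu\nu}=\varepsilon_\mu{}^{\alpha\beta}\nabla_\alpha\Sigma_{\beta\nu}$ and $\Sigma_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$. In the conventions of \cite{LS}, GMG is the case
\begin{equation}\label{gmg}
\mathcal L=R-2\lambda-\frac1{m^2}\Big(R^{\mu\nu}R_{\mu\nu}-\frac38R^2\Big).
\end{equation}

We assume that the theory has an $AdS_3$ vacuum, and set its radius $\ell$ to one. The reference solution is
\begin{equation}
\bar g=d\rho^2+e^{2\rho}\eta_{ij}dx^idx^j,\qquad \eta_{ij}dx^idx^j=-dx^+dx^-,\qquad x^\pm=\tau\pm\phi,
\end{equation}
with $\phi\sim\phi+2\pi$ and $r=e^\rho$. Latin indices are called tangential. Densities refer to $d\tau\,d\phi\,d\rho$, and $\varepsilon_{\tau\phi\rho}=-\sqrt{-g}$. The radial coordinate of \cite{LS} is our $\rho+\ln2$.

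\subsection{Linearized Equation of Motion}

Call a metric \emph{homogeneous} if $g_{\rho i}=0$ and its components depend only on $\rho$. For any metric put
\begin{equation}
v_{ij}=e^{-2\rho}g_{ij}-\eta_{ij},\qquad v_{\rho\rho}=g_{\rho\rho}-1.
\end{equation}
Under boosts of $x^\pm$ we assign spin $s=\pm1$ to $v_{\pm\pm}$, and spin $0$ to $v_{+-}$ and $v_{\rho\rho}$.

Consider homogeneous perturbations $h=g-\bar g$. Boost invariance decouples the three spins, and the dilatation isometry of $\bar g$ gives constant coefficients in $\rho$. The perturbations $h_{++}=1$ and $h_{++}=e^{2\rho}$ are locally $AdS_3$, so they solve the equations. Hence there is a polynomial $P$ with
\begin{equation}\label{lin}
\cE^{(1)}_{\pm\pm}=\p_\rho\big(1-\tfrac12\p_\rho\big)\,P\big(\pm(1-\p_\rho)\big)\,h_{\pm\pm}.
\end{equation}
The same $P$ serves for both signs. Indeed, the second variation of the action is symmetric, so the two operators are adjoint in the measure $e^{-2\rho}d\rho$, and taking the adjoint sends $\p_\rho$ to $2-\p_\rho$. In the spin $0$ sector, invariance under reparametrizations of $\rho$ gives a second polynomial $S$ with
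\begin{equation}\label{linS}
\cE^{(1)}_{\rho\rho}=-S(-\p_\rho)\,\big(2\p_\rho v_{+-}+v_{\rho\rho}\big).
\end{equation}
Einstein gravity has $P=S=1$.

For GMG, the linearized equation on transverse traceless modes is that of Einstein gravity multiplied by $1+\frac1{2m^2}+\frac D\mu-\frac{D^2}{m^2}$, where $(Dh)_{\mu\nu}=\varepsilon_\mu{}^{\alpha\beta}\bar\nabla_\alpha h_{\beta\nu}$. Its trace is that of Einstein gravity multiplied by $1+\frac1{2m^2}$. Both facts follow from eq.~(3.2) of \cite{LS}. On $h_{++}(\rho)$ one has $D=\p_\rho-1$, and the Bianchi identity shows that the trace of $\cE^{(1)}$ is $(\p_\rho+3)\cE^{(1)}_{\rho\rho}$. Therefore
\begin{equation}\label{Pgmg}
P(z)=1+\frac1{2m^2}-\frac z\mu-\frac{z^2}{m^2},\qquad S=P(0)\qquad\text{(GMG)}.
\end{equation}
The chiral line is $P(1)=0$. At the tricritical point $m^2=-2\mu=-\frac32$ we have $P(z)=\frac23(1-z)^2$.

\subsection{Asymptotic Behavior}\label{sec:scale}

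Let $w(\rho)$ be positive, non-increasing and \emph{integrable} at infinity, with $e^{2\rho}w$ non-decreasing. Examples at large $\rho$ are $\rho^ne^{-2\rho}$, $e^{-a\rho}$ with $0<a\le2$, and $\rho^{-1-a}$ with $a>0$. We consider smooth metrics, defined near infinity, with
\begin{equation}\label{fall}
g_{\rho\rho}=1+\cO(w),\qquad g_{\rho i}=\cO(w),\qquad g_{ij}=e^{2\rho}\big(\eta_{ij}+\cO(w)\big).
\end{equation}
A variation $\delta$ is a derivative along a smooth family of such metrics. Throughout, an $\cO$ bound is understood to hold also for all derivatives with respect to $\rho$, $x^i$ and the parameters of the family, locally uniformly in $x^i$ and the parameters. The choice $w=e^{-2\rho}$ is the Brown-Henneaux condition, and $w=\rho^2e^{-2\rho}$ includes the log-square condition.

The asymptotic Killing vectors are
\begin{equation}\label{xi}
\xi^i=\epsilon^i+\tfrac12e^{-2\rho}\eta^{ij}\p_j\sigma+\cO(e^{-2\rho}w),\qquad \xi^\rho=\sigma+\cO(w),\qquad \sigma=-\tfrac12\p_i\epsilon^i,
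\end{equation}
with periodic $\epsilon^\pm(x^\pm)$. By \emph{conformal transformations} we mean the flows of these fields with the $\cO$ terms dropped. They have the form $\rho\to\rho+f(x)+\cO(e^{-2\rho})$, $x^\pm\to f^\pm(x^\pm)+\cO(e^{-2\rho})$, so they preserve the bounds that (\ref{fall}) puts on the tensor $g-\bar g$. Since $\delta_\xi\bar g=\p_i\p_j\sigma\,dx^idx^j$ obeys these bounds, they preserve (\ref{fall}).

Let $Y$ be a local expression, that is, a smooth function of finitely many derivatives of the metric with no explicit coordinate dependence. Suppose that it transforms as a component of a tensor, or tensor density, under constant orientation preserving linear maps of the $x^i$. Its \emph{weight} $N$ is the number of lower tangential indices minus the number of upper ones, plus $2$ if it is a density. Its \emph{radial part} $Y_0$ is obtained by setting $g_{\rho i}$ and all tangential derivatives to zero.

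To evaluate $Y$ at $\rho=\rho_0$, use the coordinates $\hat x^i=e^{\rho_0}x^i$. Then $Y$ is $e^{N\rho_0}$ times the same function of the rescaled variables. Give each variable a degree $d$, equal to its number of tangential derivatives, plus one if it comes from $g_{\rho i}$. The rescaled variables with $d=0$ are $(\p_\rho+2)^n(\eta_{ij}+v_{ij})$ and $\p_\rho^n(1+v_{\rho\rho})$. Those with $d\ge1$ are $\cO(e^{-d\rho}w)$. The map $x^i\to-x^i$ multiplies a variable by $(-1)^d$ and $Y$ by $(-1)^N$. For odd $N$ this forces $Y_0=0$. For even $N$ it forbids Taylor terms linear in the variables with $d=1$. Taylor's theorem now gives
\begin{equation}\label{scale}
\begin{aligned}
N\text{ even:}&\qquad Y=Y_0+\cO\big(e^{(N-2)\rho}w\big),\qquad Y_0=e^{N\rho}\,y(v,\p_\rho v,\dots),\\
N\text{ odd:}&\qquad Y=\cO\big(e^{(N-1)\rho}w\big),
\end{aligned}
\end{equation}
with $y$ smooth. In particular $\delta Y=\cO(e^{N\rho}w)$ for even $N$, and $\delta Y=\cO(w)$ whenever $N\le1$. The argument also applies to expressions containing variations of the metric, since these obey the same bounds as $g-\bar g$.

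The expressions that enter the charges have weight at most $2$. By (\ref{scale}), they differ from their radial parts by $\cO(w)$. The radial parts themselves will be kept exactly.

\section{Consistent Boundary Conditions}

We first compute the surface charges for all solutions obeying (\ref{fall}). We then determine when they are integrable and conserved, and apply the answer to logarithmic and to slower boundary conditions.

\subsection{Surface Charges}\label{sec:charges}

We recall the construction of \cite{IW,Tachikawa}. The Chern-Simons term is $\kappa\tr(\Gamma d\Gamma+\frac23\Gamma^3)$ for a constant $\kappa$, and $\theta$ can be chosen covariant apart from the term $\kappa\tr(\delta\Gamma\wedge\Gamma)$. Let $\Xi^\mu$ be the density dual to $\kappa\tr(\Gamma\wedge du)$, where $u^\alpha{}_\beta=\p_\beta\xi^\alpha$. Then $\delta_\xi L=\p_\mu(\xi^\mu L+\Xi^\mu)$, and $\delta_\xi\theta^\mu(\delta)$ is the Lie derivative of $\theta^\mu(\delta)$ plus $\delta\Xi^\mu$. The left side of
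\begin{equation}\label{noether}
\theta^\mu(\delta_\xi)-\xi^\mu L-\Xi^\mu+2E^\mu{}_\nu\xi^\nu=\p_\nu U^{\mu\nu}_\xi
\end{equation}
is identically conserved. It is therefore the divergence of an antisymmetric $U_\xi$, which is local, linear in $\xi$ and its derivatives, and covariant under constant linear maps \cite{Wald}.

Let $\omega^\mu(\delta_1,\delta_2)=\delta_1\theta^\mu(\delta_2)-\delta_2\theta^\mu(\delta_1)$. When (\ref{noether}) is varied along a family of solutions, $\delta\Xi$ cancels and we get
\begin{equation}\label{k}
\omega^\mu(\delta,\delta_\xi)=\p_\nu k_\xi^{\mu\nu},\qquad k_\xi^{\mu\nu}=\delta U_\xi^{\mu\nu}+\xi^\mu\theta^\nu(\delta)-\xi^\nu\theta^\mu(\delta).
\end{equation}
The variation of the charge at time $\tau$, and the symplectic flux, are
\begin{equation}\label{H}
H_\xi(\delta)=\frac1{16\pi G}\lim_{\rho\to\infty}\oint d\phi\,k_\xi^{\tau\rho},\qquad F(\delta_1,\delta_2)=\lim_{\rho\to\infty}\omega^\rho(\delta_1,\delta_2).
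\end{equation}
They are evaluated at an arbitrary solution, not at the vacuum. Another choice of $\theta$, or the definition of \cite{BB}, changes $k_\xi^{\tau\rho}$ by a $\phi$ derivative and a local term bilinear in $\delta g$ and $\delta_\xi g$. That term has weight $1$, so it drops out by (\ref{scale}).

We now show that the limits exist. Write $U_\xi^{i\rho}=A^i{}_j\xi^j+\dots$, where the dots contain $\xi^\rho$ or derivatives of $\xi$. The coefficients of $\p_\rho^n\xi^j$ have weight $2$, and all the other coefficients have weight at most $1$. Also $\xi^j-\epsilon^j=\cO(e^{-2\rho})$, while $\theta^\rho$ has weight $2$ and $\theta^i$ has weight $1$. Denoting the radial part of $\theta^\rho$ by $\theta_0$, we find from (\ref{scale})
\begin{equation}\label{kasym}
k_\xi^{i\rho}=\delta A_0{}^i{}_j\,\epsilon^j+\epsilon^i\theta_0(\delta)+\cO(w)=\delta\cT^i{}_j\,\epsilon^j+\epsilon^i\vartheta(\delta)+\cO(w),
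\end{equation}
where we have moved the trace of $A_0$ into the second term:
\begin{equation}
\cT^i{}_j=A_0{}^i{}_j-\tfrac12\delta^i_jA_0{}^k{}_k,\qquad \vartheta(\delta)=\theta_0(\delta)+\tfrac12\delta A_0{}^k{}_k.
\end{equation}

At fixed $x^i$ the functions $g_{ij}$ and $g_{\rho\rho}$ define a homogeneous metric. Identities between radial parts can thus be derived, off shell, on homogeneous metrics. Equation (\ref{var}) gives
\begin{equation}\label{var0}
\delta L_0=E_0^{ij}\delta g_{ij}+E_0^{\rho\rho}\delta g_{\rho\rho}+\p_\rho\theta_0(\delta).
\end{equation}
Next take the locally defined field $\xi^j=M^j{}_kx^k$, $\xi^\rho=0$, with $M$ constant. It generates $\delta_Mg_{ij}=g_{ik}M^k{}_j+g_{jk}M^k{}_i$ and has $\Xi=0$. The $\rho$ component of (\ref{noether}) at $x^k=0$ reads
\begin{equation}\label{AM}
\theta_0(\delta_M)=-A_0{}^i{}_jM^j{}_i.
\end{equation}
Since $L_0$ is a density, $\delta_ML_0=(\tr M)L_0$. Equations (\ref{var0}) and (\ref{AM}) then give $\p_\rho A_0{}^i{}_j=2E_0{}^i{}_j-\delta^i_jL_0$. Consequently
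\begin{align}
\p_\rho\cT^i{}_j&=2E_0{}^i{}_j-\delta^i_jE_0{}^k{}_k,\label{dT}\\
\p_\rho\vartheta(\delta)&=\delta E_0{}^k{}_k-E_0^{ij}\delta g_{ij}-E_0^{\rho\rho}\delta g_{\rho\rho}.\label{dtheta}
\end{align}
The Lagrangian, which can grow like $e^{2\rho}$, has cancelled from both equations.

On a family of solutions $E^{\mu\nu}=0$. By (\ref{scale}), $E_0{}^i{}_j$ and $E_0^{\rho\rho}$ are then $\cO(w)$, and $E_0^{ij}$ is $\cO(e^{-2\rho}w)$. The right sides of (\ref{dT}) and (\ref{dtheta}) are therefore $\cO(w)$, which is integrable. So
\begin{equation}
T^i{}_j=\lim_{\rho\to\infty}\cT^i{}_j,\qquad \Theta(\delta)=\lim_{\rho\to\infty}\vartheta(\delta)
\end{equation}
exist, and the limits commute with $\p_i$ and with variations. The exact term in $\vartheta$ does not contribute to $\omega^\rho$. We conclude that \emph{in every theory (\ref{action}), the surface charges and the flux are finite on all solutions obeying (\ref{fall})}, with
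\begin{gather}
H_\xi(\delta)=\frac1{16\pi G}\oint d\phi\,\big(\delta T^\tau{}_j\,\epsilon^j+\epsilon^\tau\Theta(\delta)\big),\label{Hfin}\\
F(\delta_1,\delta_2)=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1).\label{Ffin}
\end{gather}
The $\cO$ terms in (\ref{xi}) carry no charge and generate gauge transformations.

We will need the transformation law of
\begin{equation}
T_L=\tfrac14T^-{}_+,\qquad T_R=\tfrac14T^+{}_-.
\end{equation}
At $\bar g$ the linearization of $2E_0{}^\mp{}_\pm$ is $4\cE^{(1)}_{\pm\pm}$. Comparing (\ref{dT}) with (\ref{lin}), we find the part of $\cT$ linear in $h$:
\begin{equation}\label{Tlin}
\tfrac14\cT^{(1)\mp}{}_\pm=\big(1-\tfrac12\p_\rho\big)P\big(\pm(1-\p_\rho)\big)h_{\pm\pm}.
\end{equation}
On any metric (\ref{fall}), the field (\ref{xi}) acts by
\begin{equation}\label{dxi}
\begin{aligned}
\delta_\xi g_{ij}&=\xi^\rho\p_\rho g_{ij}+\mathrm{Lie}_\epsilon\,g_{ij}+\p_i\p_j\sigma+\cO(w),\\
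\delta_\xi g_{\rho\rho}&=\xi^\rho\p_\rho g_{\rho\rho}+2g_{\rho\rho}\p_\rho\xi^\rho+\epsilon^i\p_ig_{\rho\rho}+\cO(e^{-2\rho}w).
\end{aligned}
\end{equation}
At fixed $x^i$ the $\xi^\rho$ terms are a reparametrization of $\rho$, and they change $\cT$ by $\xi^\rho\p_\rho\cT$. Indeed, by (\ref{dT}) and the covariance of $E$, any additional term would be independent of $\rho$; being local and linear in an arbitrary $\xi^\rho$, it vanishes. On a solution $\xi^\rho\p_\rho\cT=\cO(w)$. The $\epsilon$ terms transform $\cT$ as a tensor density. The derivatives of $\cT$ with respect to $\p^n_\rho g_{ij}$ have weight zero and tend to their values at $\bar g$, so the effect of $\p_i\p_j\sigma$ is given by (\ref{Tlin}). The remainders contribute $\cO(w)$. Thus, on every solution,
\begin{equation}\label{dTL}
\delta_\xi T_L=\epsilon^i\p_iT_L+2T_L\,\p_+\epsilon^+-\tfrac12P(1)\,\p_+^3\epsilon^+.
\end{equation}
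The same holds for $T_R$ with $+\leftrightarrow-$ and $P(-1)$ in place of $P(1)$.

\subsection{The Consistency Criterion}\label{sec:crit}

By a \emph{boundary condition} we mean any set of metrics obeying (\ref{fall}) that is preserved by the conformal transformations. Variations are now taken along families of solutions in this set. Applying a conformal flow to a family gives a family with one more parameter, so the pair $(\delta,\delta_\xi)$ is always allowed. The functions $\epsilon^\pm$ are field independent. We compare three properties:
\begin{enumerate}
\item[(a)] the flux $F$ vanishes;
\item[(b)] the charges are integrable: for each $\xi$ and $\tau$, $H_\xi$ is the variation of a function;
\item[(c)] the charges are conserved: each $H_\xi(\delta)$ is independent of $\tau$.
\end{enumerate}

The $\rho$ component of (\ref{k}), together with (\ref{kasym}), gives
\begin{equation}\label{ward}
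F(\delta,\delta_\xi)=-\p_i\big(\delta T^i{}_j\,\epsilon^j+\epsilon^i\Theta(\delta)\big).
\end{equation}
Suppose first that this vanishes for all $\delta$ and $\xi$, as it does under (a). At a given boundary point choose $\epsilon^\pm=0$ with $\p_\pm\epsilon^\pm$ arbitrary. Since $T$ is traceless, we get
\[
\delta T^+{}_+\,(\p_+\epsilon^+-\p_-\epsilon^-)+\Theta(\delta)\,(\p_+\epsilon^++\p_-\epsilon^-)=0.
\]
Hence $\Theta=0$ and $\delta T^+{}_+=0$. What remains of (\ref{ward}) is $\p_-\delta T_L=\p_+\delta T_R=0$. Take for $\delta$ a conformal transformation with $\epsilon^+=0$. By (\ref{dTL}), $\p_-(\epsilon^-\p_-T_L)=0$ for all $\epsilon^-$, so $\p_-T_L=0$. Likewise $\p_+T_R=0$. Now (\ref{Ffin}) gives $F=0$, and (\ref{Hfin}) becomes $H_\xi(\delta)=\delta(Q_L+Q_R)$ with
\begin{equation}\label{Q}
Q_L=\frac1{8\pi G}\oint d\phi\,\epsilon^+T_L(x^+),\qquad Q_R=\frac1{8\pi G}\oint d\phi\,\epsilon^-T_R(x^-).
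\end{equation}
So the vanishing of (\ref{ward}) implies all of (a), (b) and (c).

For the converse statements, (\ref{Hfin}) and (\ref{Ffin}) give
\begin{equation}\label{curl}
\delta_1H_\xi(\delta_2)-\delta_2H_\xi(\delta_1)=\frac1{32\pi G}\oint d\phi\,(\epsilon^++\epsilon^-)\,F(\delta_1,\delta_2).
\end{equation}
At fixed $\tau$, $\epsilon^+$ is an arbitrary function of $\phi$. Therefore (b) implies (a).

If (c) holds, then (\ref{curl}) is independent of $\tau$. Differentiating in $\tau$ and integrating by parts, separately for $\epsilon^+$ and $\epsilon^-$, gives $\p_-F=\p_+F=0$. Thus each $F(\delta_1,\delta_2)$ is constant on the boundary. If both $\epsilon^+$ and $\epsilon^-$ vanish on an interval, then (\ref{ward}) vanishes on an open set, and hence everywhere. Every $\epsilon$ is a sum of two such fields. So (\ref{ward}) always vanishes, and (a) follows.

We have proved that \emph{for every boundary condition, (a), (b) and (c) are equivalent.} We call the boundary condition \emph{consistent} when they hold. The bracket $\{Q[\xi_1],Q[\xi_2]\}=\delta_{\xi_2}Q[\xi_1]$ then follows from (\ref{dTL}). For $L_n=Q_L[e^{inx^+}]$ it is
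\begin{equation}
i\{L_n,L_p\}=(n-p)L_{n+p}+\frac{c_L}{12}n^3\delta_{n+p,0}.
\end{equation}
The right movers obey the same algebra with $c_R$, and the two sectors commute because $\p_-T_L=\p_+T_R=0$. \emph{For every consistent boundary condition the central charges are}
\begin{equation}\label{c}
c_L=\frac3{2G}P(1),\qquad c_R=\frac3{2G}P(-1).
\end{equation}

\subsection{Log, Log-Square and Higher Log Boundary Conditions}\label{sec:log}

Take all metrics (\ref{fall}) with $w=e^{-a\rho}$ and $1<a\le2$. The radial part of $\omega^\rho$ is bilinear in the variations, so it is $\cO(e^{2\rho}w^2)$ and the flux vanishes. The nonlinear terms of $\cT$ obey the same bound. Hence \emph{this boundary condition, and any boundary condition contained in it, is consistent in every theory (\ref{action})}, and the exact charges are (\ref{Q}) with
\begin{equation}\label{Tfast}
T_{L,R}=\lim_{\rho\to\infty}\big(1-\tfrac12\p_\rho\big)P\big(\pm(1-\p_\rho)\big)g_{\pm\pm}.
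\end{equation}

This covers logarithms of any order in both chiralities. Let
\begin{equation}\label{logexp}
g_{++}=\sum_nf_n(x)\,\rho^n+\cO(e^{-\nu\rho}),\qquad\nu>0,
\end{equation}
with a finite sum, and let $k\ge0$ be the order of the zero of $P$ at $1$. The operator in (\ref{Tfast}) lowers the degree of a polynomial by exactly $k$. Since the limit exists on solutions, the field equations force $f_n=0$ for $n>k$. We obtain
\begin{equation}\label{Qlog}
Q_L=\frac{(-1)^kP^{(k)}(1)}{8\pi G}\oint d\phi\,\epsilon^+f_k,\qquad\p_-f_k=0.
\end{equation}
If the boundary condition allows only powers below $k$, all left moving charges vanish in the nonlinear theory.

For GMG off the chiral line, $k=0$ and the coefficient is $1-\frac1{2m^2}-\frac1\mu$. At a generic point of the line, $k=1$ and $-P'(1)=1+\frac3{2m^2}$. At the tricritical point, $k=2$, $P''(1)=\frac43$ and $P(-1)=\frac83$, so
\begin{equation}
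Q_L=\frac1{6\pi G}\oint d\phi\,\epsilon^+f_2,\qquad Q_R=\frac1{3\pi G}\lim_{\rho\to\infty}\oint d\phi\,\epsilon^-g_{--}.
\end{equation}
These are the linearized charges of \cite{LS}, up to the constant due to our reference metric. They receive no nonlinear corrections.

The lower coefficients form a Jordan cell. Put $t_n=(-1)^kP^{(k)}(1)\,(-2)^n\frac{(k-n)!}{k!}f_{k-n}$ for $0\le n\le k$, so that $t_0=T_L$, and put $t_{-1}=0$. Then (\ref{dxi}) gives
\begin{equation}
\delta_\xi t_n=\epsilon^i\p_it_n+2t_n\p_+\epsilon^++t_{n-1}\p_i\epsilon^i-\frac{Gb}3\,\delta_{nk}\,\p_+^3\epsilon^+,\qquad b=\frac3{2G}\frac{2^kP^{(k)}(1)}{k!}.
\end{equation}
For critical TMG and NMG we find $b=-3/G$ and $b=-12/G$, the anomalies known from two-point functions \cite{anomaly}.

\subsection{Maximality of the Logarithmic Boundary Conditions}

We now show that the field equations often impose the logarithmic fall-off by themselves. Assume that
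\begin{itemize}
\item the only possible zeros of $P$ with $|\mathrm{Re}\,z|\le1$ are $z=1$ and $z=-1$, of orders $k_L\ge0$ and $k_R\ge0$;
\item $S$ has no zero with $0<\mathrm{Re}\,z\le2$.
\end{itemize}
Let $g$ be any solution obeying (\ref{fall}) with $w=e^{-a\rho}$, where $0<a<2$ may be arbitrarily small.

First replace $\rho$ by $\rho-\int_\rho^\infty(\sqrt{g_{\rho\rho}}-1)\,d\rho'$. This sets $g_{\rho\rho}=1$ and preserves (\ref{fall}). Next, the curves normal to the surfaces of constant $\rho$ obey $dx^i/d\rho=\cO(e^{-2\rho}w)$, and we use their endpoints at infinity as the new $x^i$. This gives $g_{\rho i}=0$ and $v_{\rho\rho}=\cO(e^{-2\rho}w^2)$. Both changes have the size of the $\cO$ terms in (\ref{xi}), so they are gauge transformations.

Suppose that $v=\cO(e^{-a'\rho})$ for some $0<a'<2$. The components $\cE^i{}_j$ and $\cE_{\rho\rho}$ have weight zero. By (\ref{scale}), the field equations say that the terms of their radial parts linear in $v$ are $\cO(e^{-a''\rho})$, where
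\[
a''=\min(2a',\,2+a).
\]
By (\ref{lin}) and (\ref{linS}), these are three separate ordinary differential equations with constant coefficients for $v_{++}$, $v_{--}$ and $v_{+-}$, since $v_{\rho\rho}$ can be absorbed in the error. By variation of constants, each component is a solution of the homogeneous equation plus a remainder that decays with any exponent less than $a''$.

Only decaying homogeneous solutions can occur, because $v\to0$. For $v_{\pm\pm}$ the homogeneous solutions are $e^{-(1\pm z)\rho}$ times polynomials, where $z$ is a zero of $(1-z^2)P(z)$. For $v_{+-}$ they are $e^{-z\rho}$ times polynomials, where $z$ is a zero of $zS(z)$. By our assumptions, the slowest decaying ones are $\rho^ne^{-2\rho}$, with $n\le k_L$ in $v_{++}$ and $n\le k_R$ in $v_{--}$. All others decay with exponents greater than $2$.

We may therefore replace $a'$ by any number below $\min(2a',2)$. Starting from $a'=a$, we reach $a'>1$ in finitely many steps. Then $a''>2$, and one more step gives, for some $\nu>0$,
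\begin{equation}\label{max}
\begin{gathered}
g_{++}=\sum_{n=0}^{k_L}f_n\rho^n+\cO(e^{-\nu\rho}),\qquad g_{--}=\sum_{n=0}^{k_R}\bar f_n\rho^n+\cO(e^{-\nu\rho}),\\
g_{+-}=-\tfrac12e^{2\rho}+\cO(e^{-\nu\rho}),\qquad g_{\rho\rho}=1+\cO(e^{-(2+\nu)\rho}),\qquad g_{\rho i}=0.
\end{gathered}
\end{equation}
Thus, \emph{under the two assumptions, every solution obeying (\ref{fall}) with a power law $w=r^{-a}$ is gauge equivalent to one of the form (\ref{max}).}

For GMG the assumption on $S$ follows from the one on $P$, by (\ref{Pgmg}). On the chiral line the second zero of $P$ is $-m^2-\frac12$. The assumptions therefore hold for $m^2>\frac12$ and for $m^2\le-\frac32$, which is the whole part of the line considered in \cite{LS}. There the log condition, or the log-square condition when $m^2=-\frac32$, is maximal: no weaker power-law fall-off admits further solutions.

\subsection{Exact Logarithmic Solutions}

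The logarithmic charges are attained in every theory. Consider the AdS wave
\begin{equation}\label{wave}
ds^2=d\varrho^2-e^{2\varrho}dX^+dX^-+W(X^+,\varrho)\,(dX^+)^2.
\end{equation}
Its field equations are linear in $W$ \cite{AGH,GST}. To see this for (\ref{action}), note that a boost multiplies $\p_+^p\p_\varrho^nW$ by $\zeta^{2+p}$, multiplies $\cE_{++}$ by $\zeta^2$, and multiplies the other components of $\cE$ by lower powers. Letting $\zeta\to0$ shows that those components vanish and that $\cE_{++}$ is given by (\ref{lin}). If $P$ has a zero of order $k$ at $1$, then $W$ may be any polynomial in $\varrho$ of degree at most $k$, with coefficients depending on $X^+$.

With the usual identification of $X^\pm$ the right moving charges vanish. A twisted identification turns them on. Let $j(x^-)$ be periodic with mean $j_0$, let $\chi'=j$, and substitute
\[
\varrho=\rho-\chi(x^-),\qquad dX^-=e^{2\chi}dx^-,\qquad X^+=x^++e^{-2\rho}j(x^-).
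\]
The combination $\rho-\chi-j_0X^+$ is invariant under $\phi\to\phi+2\pi$. For arbitrary periodic functions $u_n$ we therefore have the exact solution
\begin{equation}
ds^2=d\rho^2-e^{2\rho}dx^+dx^-+(j^2-j')(dx^-)^2+\sum_{n=0}^ku_n(X^+)\,(\rho-\chi-j_0X^+)^n\,(dX^+)^2.
\end{equation}
It obeys (\ref{fall}) with $w=\rho^ke^{-2\rho}$, and (\ref{Tfast}) gives
\begin{equation}
T_L=(-1)^kP^{(k)}(1)\,u_k(x^+),\qquad T_R=P(-1)\,(j^2-j').
\end{equation}
So $T_L$ is an arbitrary function, independent of $T_R$. For constant $j\neq0$ and constant $u_0>0$ these are logarithmic deformations of non-extremal BTZ black holes. Related time dependent deformations in TMG were given in \cite{CBD}.

\subsection{Slower Boundary Conditions}

If $v$ decays more slowly than $e^{-\rho}$, the flux is no longer small by power counting. We can nevertheless use the fact that it is finite.

Let $\mathcal A$ be a finite set of pairs $(\Delta,s)$ with $0<\Delta<2$ and $s\in\{0,\pm1\}$. Fix an integer $n\ge0$, and take $w=e^{-a\rho}$ with $a$ below every $\Delta$. Consider the metrics (\ref{fall}), and families of them, in which each component of $v$ of spin $s$ has the form
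\begin{equation}\label{slow}
\sum_{(\Delta,s)\in\mathcal A}e^{-\Delta\rho}\,p_\Delta(\rho,x)+\cO(\rho^ne^{-2\rho}),
\end{equation}
where the $p_\Delta$ are polynomials in $\rho$ of degree at most $n$. The form of the conformal transformations given in Sec.~\ref{sec:scale} shows that this is a boundary condition.

By (\ref{scale}), the radial part of $\omega^\rho$ is $e^{2\rho}$ times a smooth boost invariant function of $v$, $\delta_1v$, $\delta_2v$ and their $\rho$ derivatives. Expand this function to an order high enough that the remainder is $o(e^{-2\rho})$. Every monomial has total spin zero and at least two factors, so the remainders in (\ref{slow}) do not contribute in the limit. Up to terms tending to zero, $\omega^\rho$ is then a finite sum of polynomials multiplied by $e^{(2-\Delta_1-\dots-\Delta_p)\rho}$, with $s_1+\dots+s_p=0$. By Sec.~\ref{sec:charges} this sum has a finite limit on solutions. If no exponent vanishes, the limit must be zero. Therefore \emph{the boundary condition (\ref{slow}) is consistent whenever $(2,0)$ is not a sum of elements of $\mathcal A$, repetitions being allowed.}

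For TMG with $|\mu|<1$, the choices $\mathcal A=\{(1+\mu,1)\}$ and $\mathcal A=\{(1-\mu,-1)\}$ contain the conditions of \cite{HMT1}. The sum of these two pairs is $(2,0)$, and allowing both freely does give non-integrable charges \cite{HMT2}. So the hypothesis cannot be dropped.

For slow fall-off the charges (\ref{Q}) must be computed from the full $\cT$, which we now give for GMG. Take $g_{\rho\rho}=1$, let a prime denote $\p_\rho$, and define the $2\times2$ matrices $K=\frac12(g_{ij})^{-1}(g_{ij})'$ and $Z=(Z^i{}_j)$, where
\[
Z^\mu{}_\nu=\delta^\mu_\nu-\frac1{m^2}\Big(2R^\mu{}_\nu-\frac34R\,\delta^\mu_\nu\Big),\qquad (R^i{}_j)=-K'-K\tr K,\qquad R^\rho{}_\rho=-\tr(K'+K^2).
\]
All curvatures here are radial parts. Then
\begin{equation}\label{Tgmg}
\cT^i{}_j=\sqrt{-g}\,\Big[\big(2Z^\rho{}_\rho K-Z'-2[K,Z]\big)^i{}_j-\frac2\mu\,\varepsilon^{i\rho k}\big(\Sigma_{kj}+\tfrac12K_{kl}K^l{}_j\big)\Big]_{\rm traceless}.
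\end{equation}
To derive the first term, note that for a traceless variation (\ref{gmg}) gives
\[
\theta^\rho=\sqrt{-g}\,\Big(Z^{\mu\nu}\delta\Gamma^\rho_{\mu\nu}-\nabla^\nu Z^{\mu\rho}\,\delta g_{\mu\nu}+\tfrac12\nabla^\rho Z^{\mu\nu}\,\delta g_{\mu\nu}\Big).
\]
For $\delta=\delta_M$ the three terms in brackets are the traces of $M$ against $-2ZK$, $ZK+KZ-2Z^\rho{}_\rho K$ and $Z'+[K,Z]$, and we apply (\ref{AM}). The second term follows from (\ref{dT}). Indeed $C^i{}_j=\varepsilon^{i\rho k}(\nabla_\rho\Sigma_{kj}-\nabla_k\Sigma_{\rho j})$, and only the symmetric part of the bracket enters its traceless part. Using $(\Sigma^i{}_j)+\Sigma^\rho{}_\rho=-K'-K^2$, that symmetric part is $(\Sigma_{kj}+\frac12K_{kl}K^l{}_j)'$.

As an application take NMG, that is $1/\mu=0$, with $0<|m^2|<\frac12$. Its slowest mode has
\begin{equation}
\Delta=1-\sqrt{m^2+\tfrac12}\ \in(0,1)
\end{equation}
in both chiralities. This is the range left aside in \cite{Cunliff}. Assume that $6/\Delta$ is not an integer, and let $\mathcal A$ consist of the multiples of $\Delta$ below $2$, with all three spins. No sum of these equals $2$, so \emph{the boundary condition that keeps the slow mode in both chiralities is consistent}, with the central charges (\ref{c}).

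It remains to show that it contains such solutions. Take a homogeneous metric diagonal in $(\tau,\phi)$, with $K=\mathrm{diag}(\alpha+\beta,\alpha-\beta)$. By (\ref{Tgmg}), the equation $\cT=0$ is
\begin{equation}\label{ode}
\beta'=q-2\alpha\beta,\qquad q'=m^2Z^\rho{}_\rho\,\beta,
\end{equation}
where the first equation defines $q$. The trace of the field equation is $R+(R^{\mu\nu}R_{\mu\nu}-\frac38R^2)/m^2=6\lambda$. It is polynomial in $\alpha',\alpha,\beta,q$, and its linearization at the vacuum is $-4P(0)[\alpha'+3(\alpha-1)]=0$. Since $P(0)\ne0$, it can be solved analytically for $\alpha'$. Together with (\ref{ode}) this is an analytic system for $(\alpha-1,\beta,q)$, whose linearization has the eigenvalues $-3$, $-\Delta$ and $\Delta-2$.

None of these is $-p\Delta$ for an integer $p\ge2$. Under this non-resonance condition, the classical theorem of Poincar\'e and Lyapunov (see \cite{CFL}) provides a solution that is a convergent power series in $e^{-\Delta\rho}$ and starts with any eigenvector for $-\Delta$. Such an eigenvector has $\beta\neq0$. Integrating $K$ gives a metric for which $v$ is again a convergent series in $e^{-\Delta\rho}$.

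The off-diagonal field equations hold by reflection symmetry, the trace equation by construction, and the traceless tangential ones by (\ref{dT}). The Bianchi identity then gives $(\p_\rho+3\alpha)\cE_{\rho\rho}=0$. Since $\cE_{\rho\rho}$ is a power series in $e^{-\Delta\rho}$ and $3/\Delta$ is not an integer, it vanishes. We thus have exact solutions near infinity in which $g_{++}$ and $g_{--}$ both grow like $r^{2-\Delta}$, and their conformal images carry nonzero Virasoro charges by (\ref{dTL}). As $m^2\to-\frac12$ the exponent $\Delta$ becomes arbitrarily small.

\section{Conclusion and Discussion}

We have determined when a relaxation of the Brown-Henneaux conditions within the class (\ref{fall}) is consistent, for an arbitrary covariant metric action in three dimensions. Finiteness of the charges is automatic. Integrability and conservation are a single condition, the absence of symplectic flux, and the central charges are fixed by the linearized equation. Logarithmic conditions of every order pass this test, with the exact charges (\ref{Qlog}). For GMG, the conditions of Liu and Sun are consistent beyond the linearized level, and on their part of the chiral line no power-law fall-off enlarges them. Where slower modes exist, they can be kept unless they are in resonance.

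Our results concern the neighborhood of infinity, and they assume that the fall-off can be differentiated. We have not shown that the solutions extend to regular interiors, that the initial-boundary value problem is well posed, or that the energy is positive. In particular, the vanishing of $Q_L$ under a truncated logarithmic condition does not exclude a linearization instability of the kind found in \cite{MSS,AP}. Theories without a metric action, such as minimal massive gravity, lie outside (\ref{action}). The argument uses only scaling weights and the radial Noether identity, so it would be natural to try it on their first order actions.

\end{document}
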